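\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\begin{document}
\title{Geodesic ideal triangulations exist\\ when the systole is large}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that a cusped hyperbolic $n$--manifold has a geodesic ideal triangulation as soon as its systole is large compared with the maximal distance to its cusps. No cover is taken. In each dimension $n\ge5$, an Epstein--Penner decomposition is given which cannot be subdivided into a triangulation. Also, infinitely many geodesic ideal triangulations exist virtually in each dimension $n\ge 3$, and they exist without passing to a cover for every orientable $3$--manifold with at least two cusps.
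\end{abstract}

The construction of Epstein and Penner \cite{EP} cuts a \emph{cusped} (that is, complete, non-compact and finite-volume) hyperbolic $n$--manifold $M$ into convex ideal polyhedra. A decomposition into non-degenerate ideal simplices is a \emph{geodesic ideal triangulation}. It is termed \emph{embedded} if each simplex injects into $M$; several ideal vertices of a simplex may still lie in one cusp. Luo, Schleimer and Tillmann \cite{LST} proved that some finite regular cover of $M$ has an embedded geodesic ideal triangulation. For $n=3$, Ge \cite{Ge} recently proved that $M$ itself has a geodesic ideal triangulation. For $n\ge4$, the virtual statement appears to be the best general result so far. The first theorem below replaces the cover by an inequality. Throughout, $n\ge3$.

\begin{thm}\label{thm:systole}
Let $M$ be a cusped hyperbolic $n$--manifold. Suppose that every point of $M$ lies within distance $R$ of a fixed union of disjoint horoball neighbourhoods of the cusps. If every closed geodesic in $M$ has length at least $12n^2(R+n)$, then $M$ has an embedded geodesic ideal triangulation.
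\end{thm}

The number $R$ does not change when the cusp neighbourhoods are lifted to a cover. Since $\pi_1(M)$ is residually finite, the following consequence contains the existence theorem of \cite{LST} for cusped manifolds.

\begin{cor}\label{cor:covers}
Let $M$ be a cusped hyperbolic $n$--manifold. Every finite cover of $M$ with sufficiently large systole, regular or not, has an embedded geodesic ideal triangulation. In particular, this holds for all but finitely many members of any tower of finite regular covers whose fundamental groups intersect trivially.
\end{cor}

The method of \cite{LST} needs the vertices of each polyhedron to lie in distinct cusps, and hence at least $n+1$ cusps. Theorem \ref{thm:systole} makes no assumption on the number of cusps. Ge's method shows that every decomposition of a $3$--manifold into convex ideal polyhedra can be subdivided into a triangulation. The next result shows that this is false from dimension five on.

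\begin{thm}\label{thm:obstruction}
For each $n\ge5$ there is an orientable cusped hyperbolic $n$--manifold with an Epstein--Penner decomposition that has no subdivision into a geodesic ideal triangulation. This manifold has finite covers of arbitrarily large systole in which the lifted decomposition has no such subdivision either.
\end{thm}

The virtual theorem has also been strengthened in another direction. Dadd and Duan \cite{DD} found infinitely many geodesic ideal triangulations of the figure eight knot complement. Futer, Hamilton and Hoffman \cite{FHH} showed that every cusped $3$--manifold has a finite cover with infinitely many, and conjectured that the cover is unnecessary \cite[Conjecture 1.1(2)]{FHH}. This virtual result holds in all dimensions, and the conjecture holds for orientable manifolds with more than one cusp:

\begin{thm}\label{thm:virtual}
Every cusped hyperbolic $n$--manifold has a finite regular cover with infinitely many geodesic ideal triangulations.
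\end{thm}

\begin{thm}\label{thm:three}
Every orientable cusped hyperbolic $3$--manifold with at least two cusps has infinitely many geodesic ideal triangulations.
\end{thm}

The question whether every cusped manifold of dimension $n\ge4$ has a geodesic ideal triangulation is not settled here; Theorem \ref{thm:obstruction} concerns only subdivisions of one given decomposition. The case $n=4$ of Theorem \ref{thm:obstruction} and the one-cusped case of Theorem \ref{thm:three} are also left open, and manifolds with geodesic boundary are not treated.

Theorem \ref{thm:systole} is proved with the pulling construction, as in \cite{LST}. However, the global ordering of the cusps is replaced by a priority which is random and varies slowly along each cusp. The key tool is the following lemma of Erd\H{o}s and Lov\'asz, in the form given in \cite[Corollary 5.1.2]{AS}. It has been used before to perturb the vertices of Delaunay triangulations of Riemannian manifolds \cite{BDG}; here the vertices cannot be moved.

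\begin{thm}[Local lemma]\label{thm:LLL}
Consider finitely many events, each of probability at most $\rho$. Suppose that each is mutually independent of all but at most $m$ of the events, itself included. If $e\rho m\le1$, then with positive probability none of them occurs.
\end{thm}

\section{Diagonals and patches}\label{sec:patches}

Write $M=\Hy^n/\Gamma$, let $V$ be the set of parabolic fixed points, and let $\Gamma_p$ be the stabiliser of $p\in V$. A non-trivial element of $\Gamma_p$ has infinite order and fixes no other point of $\partial\Hy^n$. So a finite subset of $V$ with at least two elements has trivial stabiliser. A \emph{cell decomposition} of $M$ is a $\Gamma$--invariant, locally finite, face-to-face decomposition of $\Hy^n$ into convex hulls of finite subsets of $V$, with finitely many orbits of cells.

A \emph{decoration} is a $\Gamma$--invariant family of horoballs $B_v$, $v\in V$, with disjoint interiors. Let $b_v$ be the signed distance to $\partial B_v$, negative inside $B_v$. For $x\in\Hy^n$, let $N(x)$ be the set of $v$ for which $b_v(x)$ is minimal. The convex hulls of the sets $N(x)$ with at least two elements are the cells of the \emph{Epstein--Penner decomposition} \cite{EP}. Fix a decoration, and a number $R$ such that every point is within distance $R$ of some $B_v$. Any two vertices of a cell form a \emph{diagonal} and are called \emph{neighbours}. Any three vertices of a cell form a \emph{triangle}, whose \emph{sides} are diagonals. Diagonals and triangles need not be faces.

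Given $p\in V$, use upper half-space coordinates $(y,z)$ with $p=\infty$ and $B_p=\{z\ge1\}$. This gives $E_p=\partial\Hy^n\setminus\{p\}$ a Euclidean metric, written $|y-y'|_p$. The \emph{girth} of the cusp is
\[
s_p=\min\{|y-gy|_p : y\in E_p,\ 1\ne g\in\Gamma_p\}.
\]
For $v\neq p$, the horoball $B_v$ has Euclidean diameter $d_v=e^{-d(B_p,B_v)}\le1$, and
\begin{equation}\label{eq:busemann}
b_p(y,z)=-\log z,\qquad b_v(y,z)=\log\frac{|y-v|_p^2+z^2}{d_vz}.
\end{equation}
Two points of $\partial B_p$ at Euclidean distance $t$ have hyperbolic distance at most $2\log(1+t)$.

\begin{lem}\label{lem:local}
Let $p\in V$.
\begin{enumerate}
\item If $\{v,w\}$ is a diagonal not containing $p$, then $|v-w|_p<2$.
\item If $v$ is a neighbour of $p$, then $d(B_p,B_v)\le2R$. Distinct neighbours of $p$ are at least $e^{-2R}$ apart in $E_p$.
\item A ball of radius $r\ge1$ in $E_p$ contains at most $(3re^{2R})^{n-1}$ neighbours of $p$. Each diagonal is a side of at most $\Delta=(6e^{2R})^{n-1}$ triangles.
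\end{enumerate}
\end{lem}

\begin{proof}
If $v\in N(y,z)$ and $v\ne p$, then $b_v(y,z)\le b_p(y,z)$. By \eqref{eq:busemann}, $|y-v|_p^2<d_v\le1$, which gives (1). If $p,v\in N(x)$, then $x$ is within distance $R$ of both horoballs, so $d(B_p,B_v)\le 2R$ and $d_v\ge e^{-2R}$. Disjointness of horoballs gives $|v-w|_p^2\ge d_vd_w$, and (2) follows. The first part of (3) follows from (2) by comparing volumes. The second part is the case $r=2$, by (1).
\end{proof}

A family of triangles is \emph{connected} if any two of its members are joined by a chain of members in which consecutive ones share a side. A \emph{patch} is the vertex set of a finite connected family. Put
\[
D=\exp\big(7n^2+2n(n-1)R\big).
\]

\begin{lem}\label{lem:patch}
Let $S$ be a patch with at most $n+1$ vertices.
\begin{enumerate}
\item For any $p\in V$ and $v,w\in S\setminus\{p\}$, one has $|v-w|_p<2n$.
\item Suppose that every cusp has girth at least $2n$ and every closed geodesic has length at least $4n^2(R+5)$. Let $u,u',v,v'\in S$ with $u\ne v$, $u'\ne u$ and $v'\ne v$. If $\gamma\in\Gamma$ and $\gamma u=v$, then $|\gamma u'-v'|_v\ge4D$.
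\end{enumerate}
\end{lem}

\begin{proof}
Consider the graph formed by the sides of a connected family with vertex set $S$. Triangles with a common side have a common vertex other than $p$, so the graph remains connected when $p$ is deleted. Hence $v$ and $w$ are joined by at most $n$ diagonals avoiding $p$, and (1) follows from Lemma \ref{lem:local}.

In (2), $\gamma\neq 1$. If $\gamma$ were parabolic with fixed point $p$, then $p\notin\{u,v\}$, and (1) would give $s_p\le|u-\gamma u|_p<2n$. So $\gamma$ is loxodromic. Assume that $|\gamma u'-v'|_v<4D$. By (1), $|\gamma v-\gamma u'|_v=|v-u'|_u<2n$ and $|v'-u|_v<2n$. Therefore
\[
1+|\gamma v-u|_v<1+4D+4n\le5D.
\]
Join $u$ to $v$ by a simple path of at most $n$ diagonals. Following common perpendiculars and horospherical arcs, one obtains $d(B_u,B_v)\le n(2R+2n)$ from Lemma \ref{lem:local}(2) and (1). Let $x$ be the point of $\partial B_u$ on the geodesic $[u,v]$. Then $\gamma x$ is the point of $\partial B_v$ on $[v,\gamma v]$, so
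\[
d(x,\gamma x)\le d(B_u,B_v)+2\log(5D)\le 2n(R+n)+2\log(5D)<4n^2(R+5).
\]
This contradicts the assumption on closed geodesics.
\end{proof}

\section{The orienting construction}\label{sec:orient}

Given a total order on the vertices of a convex polyhedron, its \emph{pulling triangulation} is defined by induction on dimension: the first vertex is coned to the pulling triangulations of the facets not containing it. Its restriction to a face is the pulling triangulation for the restricted order; see \cite{DRS,LST}.

\begin{pro}\label{pro:orient}
Suppose that every cusp has girth at least $2n$ and every closed geodesic has length at least $4n^2(R+5)$. Then the Epstein--Penner decomposition can be subdivided into an embedded geodesic ideal triangulation.
\end{pro}

\begin{proof}
The aim is to orient the diagonals $\Gamma$--invariantly so that no triangle is a directed cycle.

\smallskip\noindent\emph{Step 1: a random function.}
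Let $F=(\bigsqcup_{v\in V}E_v)/\Gamma$. This is a finite disjoint union of closed flat $(n-1)$--manifolds, and different components are taken to be infinitely far apart. Write $[v,y]\in F$ for the image of $y\in E_v$. Choose a maximal set $\{c_i\}\subset F$ with mutual distances at least $D$. Let $X_i$ be independent random variables, uniform on $[0,1]$, and define
\[
h=\sum_iX_i\varphi_i,\qquad \varphi_i(\xi)=\min\big\{1,\max\{0,\,2-d(\xi,c_i)/D\}\big\}.
\]
Lifting to $E_v$ and comparing volumes shows that at most $5^{n-1}$ of the $\varphi_i$ are non-zero at any point. So $h$ is always $\delta$--Lipschitz, where $\delta=5^n/D$. At each point some $\varphi_i$ equals $1$, so each value $h(\xi)$ has probability density at most $1$. Values at points which are at least $4D$ apart depend on disjoint sets of variables.

For distinct $v,w\in V$, put $h(v,w)=h([v,w])$ and $\theta(v,w)=h(v,w)-h(w,v)$. Both functions are $\Gamma$--invariant. If $S$ is a patch with at most $n+1$ vertices, then Lemma \ref{lem:patch}(1) gives
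\begin{equation}\label{eq:slow}
|h(v,w)-h(v,w')|\le2n\delta\qquad\text{for } v\in S \text{ and } w,w'\in S\setminus\{v\}.
\end{equation}
A triangle is \emph{tied} if $|\theta|\le6n\delta$ on each of its sides. A \emph{cluster} is a maximal connected family of tied triangles.

\smallskip\noindent\emph{Step 2: for some choice of the $X_i$, every cluster has at most $n$ vertices.}
Choose a representative $S=\{v_0,\dots,v_n\}$ of each orbit of patches with exactly $n+1$ vertices, and a connected family with vertex set $S$. For each $j$ choose a side $\{v_j,v_j'\}$ in this family, and put $\xi_j(S)=[v_j,v_j']$. Let $\mathcal E_S$ be the event that
\[
|h(\xi_j(S))-h(\xi_0(S))|\le10n^2\delta\qquad\text{for } j=1,\dots,n.
\]
Suppose that a cluster has more than $n$ vertices. Adding its triangles one at a time yields a connected family of tied triangles with exactly $n+1$ vertices. After translating, its vertex set is a representative $S$. Along each side $\{v_i,v_j\}$ of this family, \eqref{eq:slow} gives $|h(\xi_i(S))-h(\xi_j(S))|\le10n\delta$. So $\mathcal E_S$ occurs. It therefore suffices to avoid all of these events.

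By Lemma \ref{lem:patch}(2), the points $\xi_0(S),\dots,\xi_n(S)$ are pairwise at least $4D$ apart. The values of $h$ at these points are thus independent, and $\mathcal E_S$ has probability at most
\[
\rho=(20n^2\delta)^n.
\]

Next, a given diagonal is a side in connected families for at most $(n^2\Delta)^{n-1}$ patches with $n+1$ vertices. Indeed, the other $n-1$ vertices can be listed so that each spans a triangle with two earlier vertices. In particular, there are finitely many events. The event $\mathcal E_S$ is mutually independent of all those $\mathcal E_{S'}$ for which every $\xi_k(S')$ is at least $4D$ from every $\xi_j(S)$. For any other $S'$, a translate of its chosen family has a side $\{v_j,w\}$ with $|w-v_j'|_{v_j}<4D$ for some $j$. By Lemma \ref{lem:local}(3), the number of such $S'$ is at most
\[
m=(n+1)\,(12De^{2R})^{n-1}\,(n^2\Delta)^{n-1}.
\]
Since $20n^2\le6^n$ and $e(n+1)\le6^n$ for $n\ge3$,
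\begin{align*}
e\rho m&=e(n+1)\,(20n^25^n)^n\,(12n^26^{n-1})^{n-1}\,e^{2n(n-1)R}/D\\
&\le 1080^{n^2}e^{2n(n-1)R}/D<1.
\end{align*}
Theorem \ref{thm:LLL} now gives the required $X_i$, which are fixed from now on.

\smallskip\noindent\emph{Step 3: the orientation.}
For a cluster with vertex set $S$, order $S$ by the values
\[
h_S(v)=\max_{w\in S\setminus\{v\}}h(v,w).
\]
Clusters are finite and so have trivial stabilisers; hence equal values can be ordered $\Gamma$--equivariantly. Orient each side of each triangle of the cluster from its smaller to its larger vertex. A diagonal is a side in at most one cluster, so there is no conflict. If $v\to w$ is such a side, then \eqref{eq:slow} gives
\[
h(v,w)\le h_S(v)\le h_S(w)\le h(w,v)+2n\delta.
\]
Orient the remaining diagonals $v\to w$, one orbit at a time, so that $\theta(v,w)\le0$. Now $\theta(v,w)\le2n\delta$ for every oriented diagonal $v\to w$.

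Assume that $u\to v\to w\to u$ is a triangle. By Lemma \ref{lem:local}(1),
\begin{align*}
\theta(u,v)+\theta(v,w)+\theta(w,u)={}&\big(h(u,v)-h(u,w)\big)+\big(h(v,w)-h(v,u)\big)\\
&+\big(h(w,u)-h(w,v)\big)\ \ge\ -6\delta.
\end{align*}
Each of the three terms on the left is at most $2n\delta$, so each is at least $-(4n+6)\delta\ge-6n\delta$. The triangle is therefore tied, and belongs to a cluster. But then its sides were oriented by a total order, which is a contradiction.

\smallskip\noindent\emph{Step 4: the triangulation.}
On the vertices of each cell, the orientation is a tournament without cyclic triangles, and so it is a total order. These orders are $\Gamma$--invariant and agree on common faces. The pulling triangulations of the cells thus fit together to form a geodesic ideal triangulation of $M$.

If a simplex is not embedded, then some $\gamma\ne1$ takes two of its vertices $u,u'$ to two of its vertices $v,v'$. One may assume that $u\ne v$. Any four vertices of a cell form a patch, so Lemma \ref{lem:patch}(2) gives $0=|\gamma u'-v'|_v\ge4D$, which is absurd.
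\end{proof}

\section{Twisted prisms}\label{sec:prisms}

This section contains the flat example behind Theorem \ref{thm:obstruction}. It combines Sch\"onhardt's twisted prism \cite{Sc} with a finite form of the well-known fact that the Hantzsche--Wendt group is not left-orderable. Let $n\ge5$ and
\[
Y=\{u\in\Z^{n-1}: u_1+u_2+u_3\text{ is even}\}.
\]
For $u\in Y$, let $U_u$ be the diagonal matrix which is the identity on the last $n-4$ coordinates and acts on the first three by
\[
I,\quad\diag(1,-1,-1),\quad\diag(-1,1,-1),\quad\diag(-1,-1,1)
\]
according as $(u_1,u_2,u_3)\equiv(0,0,0),(1,1,0),(0,1,1),(1,0,1)$ modulo $2$. The maps $y\mapsto U_uy+u$ form a group $G$, which is the product of the Hantzsche--Wendt group with $\Z^{n-4}$. The square of such a map is the translation by $u+U_uu$. If $U_u\ne I$, then one of the first three coordinates of this vector is $2$ modulo $4$.

For each unit cube $K$ of the lattice $\Z^{n-1}$, the polytope $P_K=\conv(K\cap Y)$ is the product of a regular tetrahedron with an $(n-4)$--cube. These polytopes meet face to face and are permuted by $G$.

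\begin{lem}\label{lem:prism}
The complex formed by the polytopes $P_K$ has no $G$--invariant triangulation without new vertices.
\end{lem}

\begin{proof}
Assume that there is one. Let $\varepsilon$ be the fourth standard basis vector, and let $Y_0=Y\cap(\Z^3\times\{0\})$. If $u,w\in Y_0$ are at distance $\sqrt2$, then $\{u,w,u+\varepsilon,w+\varepsilon\}$ spans a rectangular face, which is cut by exactly one of its diagonals. Write $u\to w$ if this is $[u,w+\varepsilon]$. For a vector $e\in Y_0$ of length $\sqrt2$, put $\chi(e)=1$ if $0\to e$ and $\chi(e)=-1$ otherwise.

By invariance, $u\to u+e$ if and only if $\chi(U_ue)=1$. Reading the edge $\{0,e\}$ from its other end gives $\chi(-U_ee)=-\chi(e)$. Hence there are functions $\alpha_1,\alpha_2,\alpha_3\colon\{\pm1\}\to\{\pm1\}$ such that, for all signs $e_i$,
\[
\chi(e_1,e_2,0)=e_1\alpha_1(e_2),\quad \chi(0,e_2,e_3)=e_2\alpha_2(e_3),\quad \chi(e_1,0,e_3)=e_3\alpha_3(e_1).
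\]
Going around the triangle with vertices $0$, $(e_1,e_2,0)$, $(e_1,0,e_3)$, one reads the signs
\[
e_1\alpha_1(e_2),\qquad e_2\alpha_2(-e_3),\qquad -e_3\alpha_3(e_1).
\]
Identify $\{\pm1\}$ with $\mathbb F_2$. These signs are then the coordinates of an affine map of $\mathbb F_2^3$ with linear part
\[
(x_1,x_2,x_3)\mapsto(x_1+a_1x_2,\ x_2+a_2x_3,\ x_3+a_3x_1)
\]
for some $a_i\in\mathbb F_2$. The determinant is $1+a_1a_2a_3$. So either the map is onto, or all $a_i=1$ and the image is a coset of the plane $x_1+x_2+x_3=0$. In both cases the image contains $(0,0,0)$ or $(1,1,1)$. Thus one of these triangles, $T$, is a directed cycle.

The prism $T\times[0,\varepsilon]$ is a face of some $P_K$, and each of its vertices lies on exactly one of the three chosen diagonals. But $T$ is a face of a tetrahedron in this prism, and the fourth vertex of that tetrahedron lies on two chosen diagonals. This is a contradiction.
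\end{proof}

\section{The raising construction}\label{sec:raising}

The construction of this section changes a cell decomposition only inside the star of one cusp. It generalises the moves in the ``drilled ananas'' of \cite{FHH}, by sweeping through regular subdivisions as in flipping algorithms \cite{ES}. Background on regular subdivisions can be found in \cite[Chapter 2]{DRS}.

Let $p\in V$ be such that $L=\Gamma_p$ is a lattice of translations of $E=E_p=\R^{n-1}$. Use the projective model $\Hy^n=\{(y,t):t>|y|^2\}$. Here $a\in E$ is the ideal point $\hat a=(a,|a|^2)$, and geodesics ending at $p$ are vertical rays. A subset of $E$ is \emph{spherical} if $|\cdot|^2$ agrees on it with an affine function.

Let $A\subset V\setminus\Gamma p$ be non-empty, $L$--invariant and discrete in $E$. A \emph{weight} is a function $\omega=Q+\phi$ on $A$, where $Q$ is a quadratic form and $\phi$ is $L$--periodic. A \emph{contact set} is a non-empty set $\{a\in A:\omega(a)=\ell(a)\}$, where $\ell$ is affine and $\ell\le\omega$ on $A$. Suppose that $Q$ is positive definite. Then the contact sets are the sets of minima of the functions $Q(a-c)+\phi(a)$, $c\in E$. Their diameters are therefore bounded, uniformly when $Q$ ranges over a compact set of positive definite forms. Their convex hulls form a periodic subdivision $\mathcal S(\omega)$ of $E$.

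The following standard property is used several times:
\begin{itemize}
\item[(P)] For any weight $\psi$ and small $\epsilon>0$, the subdivision $\mathcal S(\omega+\epsilon\psi)$ is obtained by subdividing each contact set $C$ of $\omega$ regularly with heights $\psi|_C$.
\end{itemize}
It holds as for finite configurations, because convexity has to be checked only across finitely many orbits of faces of codimension one. For the same reason it holds for small changes of the decoration in the Epstein--Penner construction.

A cell decomposition is \emph{conical for} $\omega$ if $Q$ is positive definite, all contact sets $C$ are spherical, and the cells with vertex $p$ are exactly the pyramids $\conv(\hat C\cup\{p\})$. The union $\Omega$ of these pyramids is the \emph{star} of $p$. It is the region on and above the graph of a piecewise affine function on $E$. Since $A\cap\Gamma p=\emptyset$, the stars of the points of $\Gamma p$ have disjoint interiors.

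\begin{lem}[Raising construction]\label{lem:raise}
Let $\cC$ be conical for $\omega=Q+\phi$. Let $\tau^*$ be the least eigenvalue of $Q$, and put $\omega_\tau=\omega-\tau|\cdot|^2$. For all $\sigma$ outside a discrete subset of $(0,\tau^*)$, there is a cell decomposition $\cC_\sigma$ which is conical for $\omega_\sigma$ and agrees with $\cC$ outside the interiors of the translates of $\Omega$.
\end{lem}

\begin{proof}
As $\tau$ ranges over a compact subset of $[0,\tau^*)$, only finitely many contact sets occur modulo $L$. A non-spherical set is a contact set of $\omega_\tau$ for at most one $\tau$. So for $\sigma$ outside a discrete set, all contact sets of $\omega_\sigma$ are spherical. Fix such a $\sigma$. Let $\mathcal F$ consist of the polyhedra $\conv\hat C$, where $C$ is a contact set of some $\omega_\tau$ with $0\le\tau\le\sigma$, together with the pyramids $\conv(\hat C\cup\{p\})$, where $C$ is a contact set of $\omega_\sigma$. This family is $L$--invariant and finite modulo $L$.

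Lift each $\hat a$ to height $\omega(a)$, and lift the vertical direction, which represents $p$, to slope $\sigma$. A set $C$ is a contact set of $\omega_\tau$ exactly when some affine function $\ell(y)+\tau t$ lies below the lifted points and touches them along $\hat C$. So the members of $\mathcal F$ are cells of a single regular subdivision of $\hat A\cup\{p\}$, and they meet face to face. The family is also closed under taking faces. Indeed, a face of $\conv\hat C$ is obtained by slightly perturbing $\ell(y)+\tau t$, and if $\tau\in\{0,\sigma\}$, then $C$ is spherical and only $\ell$ needs to be perturbed.

It needs to be checked that $\mathcal F$ covers exactly $\Omega$. Fix $y\in E$. Let $A_y\subset A$ be a finite set containing all contact sets, for $0\le\tau\le\sigma$, whose convex hulls contain $y$. Consider the convex combinations $y=\sum\lambda_aa$ of points of $A_y$. The pairs
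\[
(t,w)=\Big(\sum\lambda_a|a|^2,\ \sum\lambda_a\omega(a)\Big)
\]
fill a (possibly degenerate) convex polygon $\Pi$. A combination minimises $w-\tau t$ exactly when it is supported on a contact set of $\omega_\tau$. Hence $(y,t)$ lies in $\conv\hat C$ for a contact set $C$ of $\omega_\tau$ exactly when $t$ is the first coordinate of a point of $\Pi$ minimising $w-\tau t$.

As $\tau$ increases from $0$ to $\sigma$, these minimising points traverse an arc of the lower boundary of $\Pi$ from left to right. The arc starts at the value of $t$ for which $(y,t)\in\partial\Omega$. It ends at the value for which $(y,t)$ lies on the base of a new pyramid. The new pyramids cover the rest of the vertical ray.

Thus $\mathcal F$ decomposes $\Omega$, and on $\partial\Omega$ it has the same cells as $\cC$. Substituting it equivariantly into all translates of $\Omega$ gives $\cC_\sigma$.
\end{proof}

A quadratic form is termed \emph{irrational} if its least eigenvalue is simple and the corresponding eigenline contains no non-zero vector of $L$. Since $n-1\ge2$, such forms are dense.

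\begin{lem}\label{lem:infinite}
If $Q$ is irrational, then infinitely many of the $\cC_\sigma$ are distinct.
\end{lem}

\begin{proof}
Otherwise, $\mathcal S(\omega_\sigma)$ is a fixed subdivision $\mathcal S$ along some sequence $\sigma\to\tau^*$. The functions interpolating $\omega_\sigma$ on $\mathcal S$ are convex, and they converge to a convex function $f$ which is affine on the cells of $\mathcal S$. Put $Q^*=Q-\tau^*|\cdot|^2$, with kernel $\R u$. Then $f-Q^*$ is $L$--periodic. So $f$ is bounded, and hence constant, on each line parallel to $u$. It follows that $f-Q^*$ is invariant under the closure of $L+\R u$. By irrationality, this closure contains a line $\R u'\ne\R u$. On that line $f$ is a strictly convex quadratic polynomial, whereas $f$ is piecewise affine.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:systole}]
Start with the decoration given in the statement. It will be modified so that Proposition \ref{pro:orient} applies.

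Let $g\in\Gamma_p$ realise the girth $s_p$. The linear part of $g$ has finite order $k$ and preserves a lattice. Finite subgroups of $\mathrm{GL}_{n-1}(\Z)$ inject into $\mathrm{GL}_{n-1}(\mathbb F_3)$, whose elements have order less than $3^{n-1}$. So $g^k$ is a non-trivial translation of length at most $3^{n-1}s_p$. It permutes the neighbours of $p$, so Lemma \ref{lem:local}(2) gives $3^{n-1}s_p\ge e^{-2R}$. Hence $\lambda s_p\ge2n$, where
\[
\lambda=2n\,3^{n-1}e^{2R}\le e^{2R+3n-5}.
\]
Replace $B_p$ by the horoball $B_p'$ centred at $p$ for which the girth is $s_p'=\max\{2n,s_p/\lambda\}$. Each horosphere moves by at most $\log\lambda$. So every point is within distance $R'=3R+3n-5$ of the new horoballs.

It remains to show that these have disjoint interiors. If $s_p'>2n$, then $B_p$ has been shrunk by exactly $\log\lambda$, so $B_p'$ overlaps no other $B_q'$. Assume that $s_p'=s_q'=2n$ and $x\in B_p'\cap B_q'$, where $p\ne q$. By the above, there are non-trivial translations $\alpha\in\Gamma_p$ and $\beta\in\Gamma_q$, each moving $x$ by at most $2\log(1+2n3^{n-1})<6n$. Put $p=\infty$ and $q=0$. Then $\alpha$ and $\beta$ preserve a common Euclidean $2$--plane through $0$, and act on it by $\zeta\mapsto\zeta+a$ and $\zeta\mapsto\zeta/(b\zeta+1)$ with $ab\ne0$. The traces of $\alpha\beta^{\pm1}$ are $2\pm ab$, and at least one of them is not in $[-2,2]$. This gives a closed geodesic of length less than $12n$, contrary to the hypothesis.

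The $B_p'$ therefore form a decoration with all girths at least $2n$. Since $4n^2(R'+5)=12n^2(R+n)$, Proposition \ref{pro:orient} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:covers}]
A decoration of $M$ is a decoration of each finite cover, with the same $R$, so Theorem \ref{thm:systole} gives the first statement. Only finitely many conjugacy classes of loxodromic elements of $\Gamma$ have length less than $12n^2(R+n)$. In a descending sequence of normal subgroups with trivial intersection, all but finitely many terms miss these classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
The notation of Section \ref{sec:prisms} is used, and $G$ is placed in an arithmetic group in the manner of Long and Reid \cite{LR}. Consider the form $q(y,s,t)=|y|^2-st$ on $\R^{n-1}\times\R^2$. Let $\Lambda$ be the group of integral matrices preserving $q$ and the cone $\{q\le0,\ s,t\ge0\}$. It is a non-uniform lattice of isometries of $\Hy^n$, whose parabolic fixed points are the rational null lines. The map $g(y)=Uy+u$ in $G$ is identified with the element
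\[
(y,s,t)\mapsto(Uy+su,\ s,\ t+2Uy\cdot u+s|u|^2)
\]
of $\Lambda$. This takes the null vector $\mathbf v_y=(y,1,|y|^2)$ to $\mathbf v_{gy}$. For $m=2^k\ge8$, put $\Gamma_m=\Lambda(m)G$, where $\Lambda(m)$ is the principal congruence subgroup of level $m$.

The group $\Gamma_8$ preserves orientation, and it is torsion-free. Indeed, $\Lambda(4)$ is torsion-free by Minkowski's lemma, and $\Gamma_8/\Lambda(8)$ is a quotient of the $2$--group $G/8\Z^{n-1}$. So if there is torsion, then there is an involution $\iota$, congruent modulo $8$ to some $g\in G$. Then $g^2$ is a translation by a vector in $8\Z^{n-1}$. By the description of squares in $G$, this forces $U=I$ and $u\in4\Z^{n-1}$. Thus $\iota\in\Lambda(4)$, which is impossible.

Let $M=\Hy^n/\Gamma_8$. Horoballs correspond to null vectors, and the Epstein--Penner cells are the faces of the convex hull of these vectors. Decorate one cusp by the orbit $\Gamma_8\mathbf v_0$. This orbit contains $\mathbf v_y$ for all $y\in Y$, and each of its members $(y,s,t)$ satisfies $y\in Y$, $s>0$ and $s\equiv1\pmod 8$. Let $K$ be a unit cube with centre $c$, put $r^2=(n-1)/4$, and define
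\[
f_K(y,s,t)=t-2c\cdot y+(|c|^2+r^2)s.
\]
On null vectors with $s>0$, this equals $s(|y/s-c|^2+r^2)$. So $f_K$ is positive on the whole future light cone, and is dual to a timelike vector. On members of the orbit with $s\ge9$, one has $f_K\ge9r^2$. On members with $s=1$, one has $f_K\ge2r^2$, with equality exactly at the $\mathbf v_y$ with $y\in K\cap Y$.

There are finitely many $G$--orbits of cubes. So the horoballs at the other cusps can be chosen so small that every $f_K$ exceeds $2r^2$ on their null vectors. Finally, shrink all horoballs by the same amount to make them disjoint; this does not change the cells. Then $\{\mathbf v_y:y\in K\cap Y\}$ spans an Epstein--Penner cell. As $K\cap Y$ is spherical, the map $y\mapsto\mathbf v_y$ identifies this cell affinely with $P_K$. By Lemma \ref{lem:prism}, the decomposition has no $G$--invariant subdivision into ideal simplices. Since $G\le\Gamma_m$, it cannot be subdivided in any of the covers $\Hy^n/\Gamma_m$.

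If $\gamma\in\Gamma_m$, then $\gamma^2$ is congruent modulo $m$ to a translation in $G$, which is unipotent. So its characteristic polynomial is congruent to $(X-1)^{n+1}$. If $\gamma$ is loxodromic, then the two polynomials are different, and so some coefficients differ by at least $m$. The coefficients are bounded in terms of $n$ and the translation length of $\gamma$. Hence the systole of $\Hy^n/\Gamma_m$ tends to infinity with $m$.
\end{proof}

These covers show that the hypothesis on girths cannot be omitted from Proposition \ref{pro:orient}. For large $m$ they do have geodesic ideal triangulations, by Corollary \ref{cor:covers}.

\smallskip
A triangulation subdivides only finitely many cell decompositions. For the last two theorems it therefore suffices to find infinitely many cell decompositions, each of which can be subdivided into a triangulation. Note also that, by \eqref{eq:busemann}, the Epstein--Penner cells with vertex $p$ are the hulls $\conv(\hat C\cup\{p\})$, where $C$ ranges over the contact sets of the function
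\begin{equation}\label{eq:link}
a\mapsto|a|^2-d_a
\end{equation}
on $V\setminus\{p\}$. Only neighbours of $p$ occur in these sets.

\begin{proof}[Proof of Theorem \ref{thm:virtual}]
Fix an Epstein--Penner decomposition and $p\in V$. By \cite[Section 4]{LST}, there is a finite cover in which no cell has two vertices in the same cusp, and this property passes to further covers. The translation subgroup of $\Gamma_p$ has finite index in $\Gamma_p$. It is a maximal abelian subgroup of the residually finite group $\Gamma$, and so is separable. After passing to a finite regular cover, one may thus assume both that the vertices of each cell lie in distinct cusps and that $\Gamma_p$ consists of translations.

Shrink the horoballs of the different cusps by small generic amounts. The resulting heights are generic on each cell, so by (P) the new Epstein--Penner decomposition $\cC$ is a triangulation subdividing the old decomposition. Let $A$ be the set of neighbours of $p$ in $\cC$; it misses $\Gamma p$. Then $\cC$ is conical for the weight \eqref{eq:link}, and all contact sets are affinely independent. By (P), $\cC$ remains conical when the form $|\cdot|^2$ is replaced by a nearby irrational form. Lemmas \ref{lem:raise} and \ref{lem:infinite} give infinitely many decompositions $\cC_\sigma$.

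Order $A$ by a linear function which is injective on $A$, and put $p$ first. This order is $L$--invariant. Use it to pull the cells of $\cC_\sigma$ in $\Omega$, and extend equivariantly. The cells on $\partial\Omega$ and outside the translates of $\Omega$ are already simplices, so the result is a geodesic ideal triangulation.
\end{proof}

The proof of Theorem \ref{thm:three} adapts the dimension count of Ge \cite[Lemma 3.2 and Theorem 5.2]{Ge}, which is recalled first. Let $n=3$, and view each cell as a cone in Minkowski space. A \emph{height} on a cell is a positively homogeneous function on the null rays of its vertices, taken modulo linear functions. A height determines a regular subdivision, compatibly with restriction to faces, and this subdivision is trivial only for the zero height. The heights on a $k$--gon form a space of dimension $k-3$. Those on a $3$--cell with $v$ vertices form a space of dimension $v-4$.

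Consider $\Gamma$--invariant systems of heights on the $3$--cells which agree on common faces. Each such system defines a subdivision of the cell decomposition. Each orbit of $k$--gons imposes $k-3$ linear equations; charge half of them to the cell on either side. By Euler's formula, a $3$--cell with $v$ vertices, $e$ edges and $f$ faces then contributes
\begin{equation}\label{eq:count}
(v-4)-\tfrac12(2e-3f)=\tfrac12(f-4)\ge0
\end{equation}
to the excess of unknowns over equations. So there is a proper subdivision unless all cells are tetrahedra. Since a cell decomposition has only finitely many subdivisions, iteration gives Ge's theorem: \emph{every cell decomposition of a cusped $3$--manifold can be subdivided into a geodesic ideal triangulation.}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Fix $p\in V$. As $M$ is orientable, $L=\Gamma_p$ is a lattice of translations. Call a cell decomposition \emph{round} if it is conical for the weight $|\cdot|^2$ on some set $A$. In this case $\mathcal S(|\cdot|^2)$ is the Delaunay subdivision of $A$, and $A$ is the set of points joined to $p$ by an edge.

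A round decomposition is obtained by shrinking one cusp, as in Gu\'eritaud and Schleimer \cite{GS}. Namely, shrink the horoballs at the points of $\Gamma p$ by $\log\kappa$. In the original coordinates, this replaces $d_a$ in \eqref{eq:link} by $\kappa d_a$ for $a\notin\Gamma p$, and changes nothing for $a\in\Gamma p$. Since there is a second cusp, the set $A$ of points $a\notin\Gamma p$ with maximal $d_a$ is non-empty. For large $\kappa$, only points of $A$ occur in contact sets, and the decomposition is round.

Among all round decompositions, choose one for which $\nu=|A/L|$ is minimal. A round subdivision of it has the same set $A$. So one may choose such a decomposition $\cC$ which, in addition, has no proper round subdivision.

Let $\psi=Q+\phi$ be a weight on $A$, where $Q$ is now an arbitrary quadratic form. Assign the value $\psi(a)$ to the null vector $(a,1,|a|^2)$ representing $a$, and the value $0$ to $p$. This defines heights on the pyramids at $p$. They are $L$--invariant, because $\psi(\cdot+l)-\psi$ is affine for each $l\in L$. Extend them equivariantly to the pyramids at all points of $\Gamma p$. Let $W$ be the vector space of pairs consisting of a weight $\psi$ and a $\Gamma$--invariant system of heights on the remaining $3$--cells, such that all heights agree on common faces. Each $w\in W$ defines a subdivision $\cC_w$ of $\cC$. By (P), $\cC_w$ is conical for $|\cdot|^2+\epsilon\psi$ when $\epsilon>0$ is small.

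The weights form a space of dimension $\nu+3$. Suppose that the Delaunay subdivision of the torus $E/L$ has $e$ edges and $f$ faces, so that $\nu-e+f=0$. The lateral faces of the pyramids are triangles and impose no equations. Their bases are charged $\frac12(2e-3f)=\nu-f/2$ equations. The remaining cells contribute non-negatively by \eqref{eq:count}. Therefore
\[
\dim W\ge(\nu+3)-(\nu-f/2)>3.
\]

Consider the linear map $w\mapsto Q$ from $W$ to the three-dimensional space of quadratic forms. Let $w$ be in its kernel, so that $\psi$ is periodic. Assume that $\psi$ is not constant. Lemma \ref{lem:raise}, applied to $\cC_w$, gives decompositions which are conical for $(1-\sigma)|\cdot|^2+\epsilon\psi$ with $\sigma$ arbitrarily close to $1$. For such $\sigma$, the contact sets consist only of minima of $\psi$, and they are the Delaunay cells of the set of minima. This is a round decomposition with smaller $\nu$, which is a contradiction. So $\psi$ is constant, and $\cC_w$ is round. By the choice of $\cC$, it follows that $\cC_w=\cC$ and that all heights of $w$ are zero.

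The kernel thus has dimension at most one, and the map $w\mapsto Q$ is onto. Choose $w$ for which $Q$ is irrational. Then $|\cdot|^2+\epsilon Q$ is irrational as well. Lemmas \ref{lem:raise} and \ref{lem:infinite}, applied to $\cC_w$, give infinitely many cell decompositions of $M$. Each of them can be subdivided into a geodesic ideal triangulation by Ge's theorem.
\end{proof}

\end{document}
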